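\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tO}{\widetilde O}

\title[Boundary layers for slowly decaying repulsive interactions]{Boundary layers for slowly decaying repulsive interactions: sharp $\Gamma$--convergence and expansions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study $n+1$ particles on an interval of length $n$ which repel one another through a convex pair potential $V$. Hall, Hudson and van Meurs found the $\Gamma$--limit of the boundary layer energy when $V$ decays like $x^{-a}$ with $a>3/2$. We prove that, after subtraction of its minimum, the energy has a non-degenerate $\Gamma$--limit if and only if the tail of $V$ is integrable. For $V(x)=x^{-a}$ with $1<a\le 3/2$ we determine every divergent term of the minimum. For smooth integrable potentials whose tail has an expansion in powers and logarithms, we show that the ground state and its energy have asymptotic expansions to all orders.
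\end{abstract}
\maketitle

\noindent\textbf{Keywords}: particle system, boundary layer, $\Gamma$--convergence, matched asymptotic expansions, Riesz energy.\\
\textbf{MSC}: 74Q05, 49J45, 41A60.

\section{Introduction}

A long chain of repelling particles held between two walls is almost equispaced away from the walls. Close to a wall each particle lacks some of its neighbours, and the spacing adjusts. Such boundary layers occur, for example, in pile-ups of dislocation dipoles and dislocation walls \cite{HCO,GMPS}. The more slowly the interaction decays, the further they reach into the bulk.

Hall, Hudson and van Meurs \cite{HHM} described these layers by a $\Gamma$--limit for potentials which decay like $x^{-a}$ with $a>3/2$. They showed that their limit functional is unbounded below when $1<a<3/2$, and suggested that a bulk term of intermediate size is missing from the energy in that range. This paper removes the restriction on the decay, identifies the missing terms, and continues the expansion to all orders.

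\subsection{Setting}
The following assumptions are in force throughout.
\begin{description}
\item[(Reg)] $V\in C^2(0,\infty)$, and $V(x)\to0$ as $x\to\infty$.
\item[(Sing)] $V(x)\to\infty$ as $x\downarrow0$. We set $V=+\infty$ on $(-\infty,0]$.
\item[(Cvx)] $\inf_{(0,x)}V''>0$ for every $x>0$.
\end{description}
Thus $V>0$, and the force $f:=-V'$ decreases strictly from $+\infty$ to $0$.

We describe $n+1$ ordered particles, the outermost at $0$ and $n$, by their gaps $g(i)=1+\eps(i)$, $1\le i\le n$. The strain $\eps$ lies in the space $\R^n_0$ of vectors with zero sum. The letter $I$ always denotes a finite non-empty interval of integers, with $|I|$ elements. We write
\[
 v(I):=\sum_{i\in I}v(i),\quad \av v_I:=\frac{v(I)}{|I|},\quad N:=n+1,\quad d_i:=\min(i,N-i),\quad v^\dagger(i):=v(N-i).
\]
The energy, and the energy difference studied in \cite{HHM}, are
\[
 \cE_n(g):=\sum_{I\subset[1,n]}V(g(I)),\qquad E^1_n(\eps):=\cE_n(1+\eps)-\cE_n(1).
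\]
By strict convexity $E_n^1$ has a unique minimiser $\bar\eps^n\in\R_0^n$, which is symmetric, i.e.\ invariant under $\dagger$. We put $g^n:=1+\bar\eps^n$ and $m_n:=\min E_n^1$.

The \emph{halves} of $\eta\in\R^n$ are the restrictions of $\eta$ and $\eta^\dagger$ to $[1,\lceil n/2\rceil]$, extended by zero to $\N=\{1,2,\dots\}$. For functionals $F_n$ on $\R_0^n$ and $F$ on $\ell^2=\ell^2(\N)$, we write $F_n\to F\oplus F$ if the following hold.
\begin{itemize}
\item If $F_n(\eta^n)$ is bounded above, then $\|\eta^n\|_{\ell^2}$ is bounded.
\item If the halves of $\eta^n$ converge weakly to $\eta,\eta'$, then $\liminf F_n(\eta^n)\ge F(\eta)+F(\eta')$.
\item For all $\eta,\eta'\in\ell^2$ there are $\eta^n\in\R_0^n$ whose halves converge strongly to $\eta,\eta'$ and which satisfy $\limsup F_n(\eta^n)\le F(\eta)+F(\eta')$.
\end{itemize}

We use three successively stronger conditions on the tail of $V$. For the last, fix an additive group $G$ with $\Z\subset G\subset\R$, and call $x^\lambda(\log x)^m$, with $\lambda\in G$ and $m\in\{0,1,\dots\}$, a \emph{monomial of exponent $\lambda$}.
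\begin{description}
\item[(Int)] $\int_1^\infty V<\infty$.
\item[(Dec)] $V''(x)=O(x^{-a-2})$ as $x\to\infty$, for some $a>1$.
\item[(Exp)] $V\in C^\infty(0,\infty)$, and for each $r$ there is a finite linear combination $V_r$ of monomials of exponent less than $-1$ such that $(V-V_r)^{(j)}(x)=O(x^{-r-j})$ as $x\to\infty$, for all $j\ge0$.
\end{description}
Condition \textbf{(Exp)} holds for $x^{-a}$ with $a>1$ and $G=\Z+a\Z$. It also holds for the dislocation wall potential $x\coth x-\log(2\sinh x)$, with $G=\Z$ and $V_r=0$.

\subsection{Main results}
Define
\[
 \phi(x,y):=V(x+y)-V(x)-V'(x)y,\quad \sigma(i):=\sum_{k>i}(k-i)f(k),\quad Z:=\sum_{k\ge1}k^2V''(k).
\]
The main theorem of \cite{HHM} (Theorem 4.3 there) states that, under \textbf{(Dec)} with $a>3/2$,
\begin{equation}\label{eq:old}
 E_n^1\to E^l_\infty\oplus E_\infty^l,\qquad E^l_\infty(\eps):=\sum_{I\subset\N}\phi(|I|,\eps(I))+(\sigma,\eps)_{\ell^2}.
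\end{equation}

Theorem~\ref{thm:Gamma} covers every rate of decay. Under \textbf{(Int)} alone, $g^n$ converges pointwise to a half-line equilibrium $\bar g=1+\bar\eps$, and
\begin{equation}\label{eq:new}
 E_n^1(\bar\eps^n+\cdot)-m_n\to F\oplus F,\qquad F(\eta):=\sum_{I\subset\N}\phi(\bar g(I),\eta(I)).
\end{equation}
If \textbf{(Int)} fails, then all gaps near the walls collapse and the $\Gamma$--limit is degenerate. We also locate the threshold for \eqref{eq:old}: it holds whenever $\int_1^\infty x^2V(x)^2\,dx<\infty$, and under \textbf{(Dec)} this condition is necessary.

Beyond this threshold $m_n\to-\infty$, so an expansion of the energy requires an expansion of $m_n$. For $V(x)=x^{-a}$ with $1<a\le3/2$, Theorem~\ref{thm:Riesz} gives
\begin{equation}\label{eq:mn}
 m_n=\sum_{2\le k<1/(a-1)}b_k\,n^{1-k(a-1)}+b_*\log n+b+o(1).
\end{equation}
Here $b$ is a constant, $b_k$ and $b_*$ come from an explicit recursion for functions on $(0,1)$, and $b_*=0$ unless $1/(a-1)$ is an integer. The leading coefficients are
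\begin{equation}\label{eq:b2}
\begin{aligned}
 b_2&=-\frac{1}{a(a+1)(a-1)^2\zeta(a)}\Big[\frac1{3-2a}+\frac{\Gamma(2-a)^2}{\Gamma(4-2a)}-\frac2{(2-a)^2}\Big]<0&&\text{if }a<\tfrac32,\\
 b_*&=-\frac{16}{15\,\zeta(3/2)}&&\text{if }a=\tfrac32.
\end{aligned}
\end{equation}

Theorem~\ref{thm:all} goes past the constant term. Under \textbf{(Exp)}, the ground state energy equals a finite linear combination of monomials in $n$ up to $O(n^{-r})$, for every $r$. The ground state has a two-scale expansion of the same accuracy, valid uniformly from wall to wall. In particular, the minimal Riesz $a$-energy of a segment has a complete asymptotic expansion for every $a>1$.

On the way we prove under \textbf{(Dec)} that
\begin{equation}\label{eq:rates}
 \bar\eps(i)=-\frac{\sigma(i)}Z+o(i^{1-a}),\qquad \max_{i}|g^n(i)-\bar g(d_i)|\le C\omega_n,\quad\omega_n:=\frac1n\sum_{l=1}^n l^{1-a};
\end{equation}
see Theorem~\ref{thm:rates}. For $V(x)=x^{-a}$ the first formula gives $\bar\eps(i)\sim-i^{1-a}/(\zeta(a)(a^3-a))$, which was derived formally in \cite[\S3]{HHM}. The second gives the rates $n^{-1}\log n$ for dipoles and $n^{-1}$ for walls which were observed numerically in \cite[\S5]{HHM}.

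\subsection{Discussion and conclusion}
\emph{Comparison with other boundary layer results}. Surface energies of chains with finite interaction range are treated in \cite{BC}. Jansen, K\"onig, Schmidt and Theil \cite{JKST} allow Lennard-Jones interactions of infinite range with decay exponent larger than $2$. Like \cite{HHM}, they work with strains in $\ell^2$, whereas $\bar\eps\notin\ell^2$ for $V(x)=x^{-a}$ with $a\le3/2$. The papers \cite{GMPS,vM} concern a denser scaling, in which the layer has a continuum profile, and assume that $V$ has a finite first moment.

\emph{Minimal Riesz energy}. The leading term on a rectifiable arc is due to \cite{MMRS}. Complete expansions are known for the circle \cite{BHS} and for the logarithmic energy of a segment \cite{Br}. In both cases the optimal points are known explicitly, which is not so here.

\emph{Methods}. The truncations in \S\ref{sec:Gamma} are adapted from the theory of recurrent networks \cite{LP}; related rigidity questions on the whole line are studied in \cite{GK}. Our stability estimate rests on a theorem of Jaffard \cite{Ja}. Measuring energy relative to a slowly decaying reference state, and improving far-field expansions by multipole terms, are familiar for crystal defects \cite{EOS,BHO}. The algebra in \S\ref{sec:all} is a discrete counterpart of Melrose's polyhomogeneous functions; see \cite{Gr} for their relation to matched asymptotics.

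\emph{Limitations}. When \textbf{(Int)} fails, a boundary layer can only appear on a finer length scale, which we do not study. We also do not decide which coefficients after the leading one in \eqref{eq:mn} are non-zero.

\smallskip
We prove $\Gamma$--convergence in \S\ref{sec:Gamma} and the stability estimates in \S\ref{sec:stab}. The expansions to all orders are constructed in \S\ref{sec:all}, and the divergent terms for $V(x)=x^{-a}$ are computed in \S\ref{sec:Riesz}. Positive constants $c,C$ may change from line to line and never depend on $n$.

\section{$\Gamma$--convergence for integrable tails}\label{sec:Gamma}

\subsection{Reformulation}
For $n\le\infty$, the force transmitted across the $i$th gap is
\[
 \cP_n[g](i):=\sum_{i\in I\subset[1,n]}f(g(I)).
\]
The net force on particle $i$ is $\cP_n[g](i)-\cP_n[g](i+1)$, so equilibrium means that $\cP_n[g]$ is constant. Since $\cP_n=-\nabla\cE_n$, we have $\cP_n[g^n]\equiv P_n$ for some pressure $P_n>0$. For positive $h$, for $\eta\in\R^n_0$ and for any constant $p$,
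\begin{equation}\label{eq:split}
 \cE_n(h+\eta)-\cE_n(h)=\sum_{I\subset[1,n]}\phi(h(I),\eta(I))+(p-\cP_n[h],\eta).
\end{equation}
Condition \textbf{(Int)} is equivalent to $\sum_kkf(ck)<\infty$ for one, or every, $c>0$. In that case let $P_*:=\sum_kkf(k)$. Counting the intervals which contain $i$ together with $0$ or $N$ gives
\begin{equation}\label{eq:lattice}
 \cP_\infty[1]=P_*-\sigma,\qquad \cP_n[1]=P_*-\sigma_n,\quad \sigma_n(i):=\sigma(i)+\sigma(N-i)-\sigma(N).
\end{equation}

\subsection{The half-line equilibrium}
We assume \textbf{(Int)} in this subsection.

\begin{lem}[Injectivity]\label{lem:inj}
Let $\Lambda$ be $\N$ or $\Z$, and let $g,h:\Lambda\to[c,C]$. If $\sum_{i\in I\subset\Lambda}[f(h(I))-f(g(I))]=0$ for all $i\in\Lambda$, then $g=h$.
\end{lem}
\begin{proof}
Put $\eta=g-h$ and $J_I=f(h(I))-f(g(I))$. Then $J_I$ has the sign of $\eta(I)$, and $|J_I|\le f(c|I|)$. Let $\Lambda_R=\Lambda\cap[-R,R]$. Multiplying the hypothesis by any sequence $v$ and summing over $\Lambda_R$, we get
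\begin{equation}\label{eq:test}
 \sum_{I\subset\Lambda_R}J_I\,v(I)\le\sum_{I\cap\{-R,R\}\ne\emptyset}|J_I|\,|v(I\cap\Lambda_R)|.
\end{equation}
First take $v=\eta$. By \textbf{(Cvx)} the left side is at least $c\sum_{\Lambda_R}\eta(i)^2$. The right side is at most $C\sum_kkf(ck)\min(k,R)=o(R)$. So the averages of $|\eta|$ over $\Lambda_R$ tend to zero. The same is true for $i\mapsto\sum_{I\ni i}|J_I|$, because $|J_I|\le C_k|\eta(I)|$ for $|I|\le k$, while the longer intervals contribute uniformly little when $k$ is large. Hence $\sum_{I\cap\{-R,R\}\neq\emptyset}|J_I|\to0$ along a sequence $R\to\infty$.

Now choose $u$ with $u(i)-u(i-1)=\eta(i)$, and take $v(i)=\arctan u(i)-\arctan u(i-1)$. Then $|v(I)|\le\pi$, and $v(I)$ has the sign of $\eta(I)$. Along our sequence the right side of \eqref{eq:test} tends to zero. All the non-negative terms $J_Iv(I)$ therefore vanish, and $\eta=0$.
\end{proof}

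\begin{lem}[Limit of the minimisers]\label{lem:half}
There is exactly one positive sequence $\bar g$ with $\cP_\infty[\bar g]\equiv P_*$. Both $g^n$ and $\bar g$ take values in a fixed interval $[c,C]$. Moreover $g^n\to\bar g$ pointwise, and $\bar g(i)\to1$ as $i\to\infty$.
\end{lem}
\begin{proof}
If $\cP_n[g]\equiv P$ with $n\le\infty$, then $f(g(i))\le P$ gives $g\ge c$. Then $P\le\sum_kkf(g(i)+c(k-1))$ gives $g\le C$. These bounds are uniform for $P$ in compact subsets of $(0,\infty)$.

Let $W(t)=\sum_kV(kt)$, so that $W'(1)=-P_*$. By convexity,
\[
 W(t)\ge\tfrac1n\cE_n(t,\dots,t)\ge\tfrac1n\cE_n(g^n)-P_n(t-1)\qquad(t>0).
\]
Hence $P_n\le2W(1/2)$. Also $P_n\ge f(1)$, because some gap is at most $1$. Jensen's inequality gives $\sum_{|I|=k}V(g^n(I))\ge(N-k)V(kn/(N-k))$, so $\liminf\frac1n\cE_n(g^n)\ge W(1)$. Any limit point $P$ of $P_n$ thus satisfies $W(t)\ge W(1)-P(t-1)$ for all $t$, and so $P_n\to P_*$.

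By dominated convergence, every pointwise limit point of $g^n$ solves $\cP_\infty[g]\equiv P_*$. The solution is unique by Lemma~\ref{lem:inj}. Every limit point of the shifts $\bar g(i+\cdot)$ as $i\to\infty$ solves the same equation on $\Z$, and equals $1$ by Lemma~\ref{lem:inj}.
\end{proof}

\subsection{Main result: $\Gamma$--convergence}
The next lemma treats both reference states, $g^n$ and $1$. It needs no upper bound on $V''$.

\begin{lem}[Convergence about a reference state]\label{lem:ref}
Assume \textbf{\upshape(Int)}. Let $h^n\in[c,C]^n$ be symmetric and converge pointwise to $h$. Suppose that, for some constants $p_n$, the vectors $\tau^n:=p_n-\cP_n[h^n]$ are non-negative and their halves converge in $\ell^2$ to $\tau$. Then
\[
 \cE_n(h^n+\cdot)-\cE_n(h^n)\to F_h\oplus F_h,\qquad F_h(\eta):=Q(\eta)+(\tau,\eta),\quad Q(\eta):=\sum_{I\subset\N}\phi(h(I),\eta(I)).
\]
\end{lem}
\begin{proof}
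We use \eqref{eq:split} throughout.

\emph{Compactness}. For $x\in[c,C]$, \textbf{(Cvx)} gives $\phi(x,y)\ge cy^2$ if $y\le1$, and $\phi(x,y)\ge cy$ if $y\ge1$. Let $\eta_\pm$ be the positive and negative parts of $\eta$. Keeping only the terms with $|I|=1$ and using $\tau^n\ge0$, we bound the energy difference below by
\[
 c\|\eta_-\|^2_{\ell^2}-C\|\eta_-\|_{\ell^2}+c\sum_i\min(\eta_+(i)^2,\eta_+(i)).
\]
An upper bound on this controls in turn $\|\eta_-\|_{\ell^2}$, $\|\eta_+\|_{\ell^\infty}$ and $\|\eta_+\|_{\ell^2}$.

\emph{Liminf inequality}. The linear term converges, because the halves of $\tau^n$ converge strongly. In the sum, keep only the intervals contained in $[1,M]$ or in $[N-M,n]$. Use the lower semicontinuity of $\phi\ge0$, and let $M\to\infty$. These two steps follow \cite{HHM}.

\emph{Limsup inequality}. Suppose first that $\eta$ and $\eta'$ have finite support, zero sum and finite $Q$. Put $\eta^n=\eta+(\eta')^\dagger$. Then $h^n+\eta^n\ge c'>0$ for large $n$. We have
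\begin{equation}\label{eq:phiup}
 \phi(x,y)\le|y|\,|f(x)-f(x+y)|.
\end{equation}
The number of intervals of length $k$ with $\eta^n(I)\neq0$ is bounded uniformly in $k$ and $n$, and each contributes at most $Cf(ck)$. By dominated convergence the energies converge to $F_h(\eta)+F_h(\eta')$.

By a diagonal argument it remains to approximate any $\eta\in\ell^2$ strongly by finitely supported sequences $\eta_M$ of zero sum with $\limsup Q(\eta_M)\le Q(\eta)$. For $i\ge0$ let
\[
 u(i)=\sum_{1\le l\le i}\eta(l),\qquad T(i)=M(1-i/R)_+,\qquad u_M=\max(-T,\min(u,T)).
\]
Let $\eta_M$ and $t$ be the sequences of increments of $u_M$ and $T$. Then $\eta_M$ has finite support and zero sum. For every $I$, the number $\eta_M(I)$ lies in the convex hull of $\eta(I)$, $t(I)$ and $-t(I)$. By convexity,
\[
 Q(\eta_M)\le Q(\eta)+Q(t)+Q(-t),\qquad\|\eta_M\|_{\ell^2}^2\le\|\eta\|^2_{\ell^2}+2M^2/R.
\]
By \eqref{eq:phiup},
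\[
 Q(\pm t)\le M\sum_kk\sup\big\{|f(x)-f(x+y)|:\ x\ge ck,\ |y|\le kM/R\big\}.
\]
For fixed $M$, each supremum tends to zero as $R\to\infty$, and is at most $f(ck/2)$ once $M/R\le c/2$. So we may choose $R\ge M^3$ with $Q(\pm t)\le1/M$. As $M\to\infty$ we have $\eta_M\to\eta$ pointwise and $\limsup\|\eta_M\|_{\ell^2}\le\|\eta\|_{\ell^2}$, so the convergence is strong.
\end{proof}

\begin{thm}[$\Gamma$--convergence]\label{thm:Gamma}\leavevmode
\begin{enumerate}
\item[(i)] If \textbf{\upshape(Int)} holds, then so does \eqref{eq:new}. In particular, $E_n^1-m_n$ $\Gamma$--converges, for pointwise convergence of the halves, to $F(\eps-\bar\eps)+F(\eps'-\bar\eps)$, where $F:=+\infty$ outside $\ell^2$.
\item[(ii)] If \textbf{\upshape(Int)} fails and $E_n^1(\eps^n)-m_n$ is bounded, then both halves of $\eps^n$ converge pointwise to $-1$. The $\Gamma$--limit is then finite at this one point only.
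\item[(iii)] If $\int_1^\infty x^2V(x)^2dx<\infty$, then \eqref{eq:old} holds. If the integral diverges and \textbf{\upshape(Dec)} holds, then $m_n\to-\infty$ and \eqref{eq:old} fails.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Apply Lemmas~\ref{lem:half} and \ref{lem:ref} with $h^n=g^n$ and $\tau^n=0$. On bounded subsets of $\ell^2$, pointwise and weak convergence agree.

(ii) Let $k\le n/2$. Since $\sum_{|I|=k}g^n(I)\le kn$, at least $n/4$ intervals of length $k$ have $g^n(I)\le4k$. Hence
\[
 P_n=\frac1n\sum_I|I|f(g^n(I))\ge\frac14\sum_{k\le n/2}kf(4k)\to\infty.
\]
The force on particle $i$ from the left is at most $if(g^n(i))$, and it equals the force from the right. The particles to the right of $i$ exert no larger a force on each of the particles $0,\dots,i-1$. Therefore $P_n\le(i+i^2)f(g^n(i))$, and $g^n(i)\to0$ for each $i$. By \eqref{eq:split},
\[
 E_n^1(\eps^n)-m_n\ge\int_{g^n(i)}^{1+\eps^n(i)}\big[f(g^n(i))-f(x)\big]dx.
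\]
This tends to infinity along any subsequence on which $1+\eps^n(i)\ge c>0$. The other half is treated by symmetry.

(iii) Since $V(j+1)\le\sum_{k>j}f(k)\le V(j)$, we have $iV(2i)\le\sigma(i)\le\sum_{j\ge i}V(j)$. By the dual Hardy inequality $\sum_i(\sum_{j\ge i}V(j))^2\le4\sum_jj^2V(j)^2$, the integral is finite if and only if $\sigma\in\ell^2$. In that case \textbf{(Int)} holds, and by \eqref{eq:lattice} we may apply Lemma~\ref{lem:ref} with $h^n=1$ and $\tau^n=\sigma+\sigma^\dagger$. Indeed, the halves of $\tau^n$ converge pointwise to $\sigma$ and are dominated by $2\sigma$.

Now assume \textbf{(Dec)} and $\sigma\notin\ell^2$. If $|\eta|\le1/2$, then $\phi(|I|,\eta(I))\le C|I|^{-a-1}\sum_{i\in I}\eta(i)^2$. So for every such $\eta$ with finite support and zero sum,
\[
 \limsup m_n\le C\|\eta\|_{\ell^2}^2+(\sigma,\eta).
\]
For small $t>0$, take $\eta=-t\sigma$ on $[1,R]$, and restore the zero sum by a constant on $(R,R']$. Since $\sigma(i)\to0$, letting $R'\to\infty$ gives $\limsup m_n\le-(t-Ct^2)\sum_{i\le R}\sigma(i)^2$. Now let $R\to\infty$.
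\end{proof}

\section{Stability and decay rates}\label{sec:stab}

From now on we assume \textbf{(Dec)}, and we write $\alpha:=a-1$. Let $n\le\infty$, and let $g,h$ take values in $[c,C]$. Then
\begin{equation}\label{eq:H}
 \cP_n[h]-\cP_n[g]=H(g-h),\qquad H_{il}=H[g,h]_{il}:=\sum_{I\ni i,l}\int_0^1V''\big(tg(I)+(1-t)h(I)\big)dt.
\end{equation}

\begin{lem}[Stability]\label{lem:stab}
We have $|H_{il}|+|(H^{-1})_{il}|\le C'(1+|i-l|)^{-a}$. For finite $n$, the constant $C'$ depends only on $V$, $c$ and $C$. Consequently, for $0\le\theta<a$, both $H$ and $H^{-1}$ preserve each of the bounds $O(i^{-\theta})$, $O((N-i)^{-\theta})$ and $O(d_i^{-\theta})$, and also $o(i^{-\theta})$ if $n=\infty$.
\end{lem}
\begin{proof}
We have $0\le H_{il}\le C\sum_{k>|i-l|}k^{-a-1}$. The matrix $H$ is symmetric, and $(v,Hv)$ is a positive combination of the squares $v(I)^2$. The terms with $|I|=1$ give $(v,Hv)\ge c\|v\|^2_{\ell^2}$.

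Jaffard's theorem \cite{Ja} states that if a matrix with entries $O((1+|i-l|)^{-a})$, $a>1$, is invertible on $\ell^2(\Z)$, then the entries of its inverse are also $O((1+|i-l|)^{-a})$. We apply it to $H$, extended by the identity. If there were no uniform constant for finite $n$, we could place a sequence of counterexamples along the diagonal of a single matrix, which would contradict the theorem. The last assertion follows by splitting the sum over $l$ at $i/2$, and by reflection.
\end{proof}

\begin{thm}[Decay and convergence rates]\label{thm:rates}
Under \textbf{\upshape(Dec)}, the estimates \eqref{eq:rates} hold, and $|P_n-P_*|\le C\omega_n$.
\end{thm}
\begin{proof}
Let $H=H[\bar g,1]$. Then $H\bar\eps=-\sigma$ by \eqref{eq:lattice}. Since $\bar g(i)\to1$, the row sums of $H$ tend to $Z$ by dominated convergence. Moreover $\sigma(i)=O(i^{-\alpha})$ and $\sigma(i)-\sigma(i+1)=O(i^{-a})$, so
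\[
 \sum_lH_{il}|\sigma(l)-\sigma(i)|\le Ci^{-a}\sum_{l\le i/2}l^{-\alpha}+Ci^{-\alpha}\sum_{k\ge1}k^{-a}\min(1,k/i)=o(i^{-\alpha}).
\]
Thus $H(\bar\eps+\sigma/Z)=o(i^{-\alpha})$, and Lemma~\ref{lem:stab} gives the first estimate.

Next let $H=H[g^n,1]$. Then $H\bar\eps^n=P_*-P_n-\sigma_n$, and hence
\[
 0=(1,\bar\eps^n)=(P_*-P_n)(1,H^{-1}1)+O(n\omega_n).
\]
As $H$ is bounded, $(1,H^{-1}1)\ge cn$, which gives the bound on $P_n-P_*$. Finally, $\cP_n[\bar g]-\cP_n[g^n]=O(\omega_n)+O((N-i)^{-\alpha})$. By Lemma~\ref{lem:stab}, $g^n(i)-\bar g(i)=O(\omega_n)$ for $i\le N/2$, and we conclude by symmetry.
\end{proof}

\section{Asymptotic analysis -- Expansions to all orders}\label{sec:all}

In this section we assume \textbf{(Exp)}. We fix $a\in(1,2)$ such that $V^{(j)}(x)=O(x^{-a-j})$ at infinity for all $j$. Then $\omega_n=O(N^{-\alpha})$. We also fix an irrational $\delta\in(0,\alpha)$. The symbol $\tO$ denotes a bound up to a power of $\log N$.

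We often use the elementary estimate
\begin{equation}\label{eq:A1}
 \av{d^{-\theta}}_I\le Cd_i^{-\theta}\qquad\text{for }i\in I,\ 0\le\theta<1,
\end{equation}
where $d_i:=i$ if $n=\infty$. If $g$ and $h$ take values in $[c,C]$ and are $1+O(d_i^{-\delta})$, it shows that the integrand in \eqref{eq:H} is $V''(|I|)+O(|I|^{-a-2}d_i^{-\delta})$. Intervals which contain $i$ and leave $[1,n]$ are longer than $d_i$. For such $g$ and $h$ we therefore have
\begin{equation}\label{eq:rows}
 \sum_lH[g,h]_{il}=Z+O(d_i^{-\delta}).
\end{equation}

\subsection{Notation and preliminaries}
The letter $e$ denotes a monomial. We use three classes.
\begin{itemize}
\item $\cS$ consists of the sequences $A$ on $\N$ which, for each $r$, equal a finite linear combination of monomials up to $O(i^{-r})$.
\item $\cB$ consists of the smooth functions on $(0,1)$ which have termwise differentiable asymptotic expansions, to all orders, in monomials of $s$ at $0$ and of $1-s$ at $1$.
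\item $\cX$ consists of the arrays $w=(w^n(i))_{1\le i\le n}$ which, for each $r$, equal a finite sum of terms
\begin{equation}\label{eq:gen}
 e(N)A(i),\qquad e(N)A(N-i),\qquad e(N)B(i/N)\qquad(A\in\cS,\ B\in\cB)
\end{equation}
up to $O(N^{-r})$, uniformly in $i$. We omit the index $n$; only large $n$ matter.
\end{itemize}
The classes $\cS$ and $\cB$ are algebras. By the Euler--Maclaurin formula, partial sums and convergent tails of sequences in $\cS$ lie in $\cS$. If $A\in\cS$ is $O(i^{-\beta})$, then $A(i+1)-A(i)=O(i^{-\beta-1})$.

Let $w\in\cX$ and $r>0$. Expanding the terms \eqref{eq:gen} gives the finite \emph{inner} and \emph{outer expansions}
\begin{align}
 w(i)&=\sum_\nu e_\nu(N)A_\nu(i)+O(N^{-r}i^D)&&(1\le i\le n),\label{eq:inner}\\
 w(i)&=\sum_\nu e_\nu(N)B_\nu(i/N)+O(N^{-r})&&(d_i\ge cN),\label{eq:outer}
\end{align}
with $A_\nu\in\cS$, $B_\nu\in\cB$ and $D=D(r)$. For $i\geq N/2$, \eqref{eq:inner} holds simply because all terms are polynomially bounded. In particular, $w(i)$ lies in $\cS$ as a function of $N$ for fixed $i$. If $w$ converges pointwise as $n\to\infty$, its limit is the coefficient of the monomial $1$ in \eqref{eq:inner}, and so lies in $\cS$. Similarly, if $u$ is continuous and $w(sN)\to u(s)$ for every rational $s\in(0,1)$, along those $N$ with $sN\in\N$, then $u\in\cB$.

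\begin{lem}[Products and convolutions]\label{lem:alg}
The class $\cX$ is an algebra. If $\kappa:\Z\to\R$ satisfies $\kappa(\pm\,\cdot)\in\cS$, then $w\mapsto\sum_{j=1}^n\kappa(\cdot-j)w(j)$ maps $\cX$ into itself.
\end{lem}
\begin{proof}
Elements of $\cX$ are polynomially bounded, so each operation enlarges an error by at most a fixed power of $N$. It is therefore enough to treat the terms \eqref{eq:gen}, without the factor $e(N)$. For any $D$ we can write $A=A_0+A_1$, where $A_0$ is a combination of monomials and $A_1\in\cS$ is $O(i^{-D})$. Since $i=N\cdot(i/N)$, the part $A_0(i)$ is a sum of terms $e(N)B(i/N)$. If $w\in\cX$ and $D$ is large, then $A_1w\in\cX+O(N^{-r})$ by \eqref{eq:inner}. As $\cB$ is an algebra, this handles $A(i)B(i/N)$. By reflection it then handles $A(i)A'(N-i)$, and $\cX$ is an algebra.

For convolutions we use the Fourier transform, and allow complex coefficients. Let $\cH$ be the span of the derivatives of the Dirac mass and of the finite parts of $t_\pm^\lambda\log^m|t|$, $\lambda\in G$. This space is invariant under the Fourier transform, and for $U\in\cH$ the dilate $U(N^{\pm1}t)$ is a finite sum $\sum e_\nu(N)U_\nu(t)$ with $U_\nu\in\cH$; see \cite[Chapters I, II]{GS}. Call a distribution on the line or the circle \emph{classical} if it is smooth away from $0$ and has termwise differentiable expansions in monomials of $|t|$ as $t\to0^\pm$. For every $r$, it is then near $0$ the sum of an element of $\cH$ and a $C^r$ function which is $O(|t|^r)$.

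Fix an even $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ near $0$. For $U\in\cH$, the transform of $(1-\chi)U$ decays rapidly at infinity, with all its derivatives. This gives the following standard correspondences (cf.\ \cite[Chapters 4, 5]{Li}).
\begin{itemize}
\item We have $\kappa(\pm\,\cdot)\in\cS$ if and only if the Fourier series $\hat\kappa$ is classical.
\item The transform of a compactly supported classical distribution is smooth, with termwise differentiable expansions at $\pm\infty$.
\item A tempered distribution with such expansions at $\pm\infty$ is the transform of a classical distribution whose derivatives are polynomially bounded at infinity.
\end{itemize}
Suppose that $A(\pm\,\cdot)\in\cS$ and $A=O(|i|^{-D})$ with $D$ large. Then the product $\hat\kappa\hat A$ is defined and classical, so $\kappa*A\in\cS$. Truncating $A$ at $|i|=n$ changes $\kappa*A$ by $O(N^{-r})$ on $[1,n]$. This deals with $A_1$.

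It remains to treat $B(i/N)$. By a partition of unity and reflection we may assume that $B$ vanishes near $1$. We extend it to a classical distribution supported in $[0,1)$. Let $\hat\varphi=\chi$ and $B_N=B(\cdot/N)$. We claim that for integers $|i|\le N$,
\begin{equation}\label{eq:moll}
 (\varphi*B_N)(i)=B(i/N)\mathbf 1_{i\ne0}+\sum_\nu e_\nu(N)A_\nu(i)+O(N^{-r}),
\end{equation}
with rapidly decaying $A_\nu$. Indeed, $\varphi*U-U$ decays rapidly for $U\in\cH$. The $C^r$ part of $B$ contributes the error, since $\varphi$ has integral $1$ and vanishing higher moments. This proof applies to any classical distribution whose derivatives are polynomially bounded at infinity. For our compactly supported $B$, the terms $\varphi*B_N$ and $e_\nu(N)A_\nu$ are smaller than any power of $|i|$ when $|i|>N$. So it suffices to convolve $\kappa$ with the restriction of $\varphi*B_N$ to $\Z$.

The result has Fourier series $\chi(\xi)\hat\kappa(\xi)N\hat B(N\xi)$. Write $\hat\kappa=U+\rho$ on $(-\pi,\pi)$, with $U\in\cH$ and $\rho=O(|\xi|^r)$. Since $U(\xi)=\sum e_\nu(N)U_\nu(N\xi)$, the part $U$ contributes $\sum e_\nu(N)\,\varphi*(B_\nu)_N$, where $\hat B_\nu=U_\nu\hat B$. By \eqref{eq:moll} for $B_\nu$, this lies in $\cX$. For the part $\rho$, choose $r$ so that $-r$ is not an exponent in the expansion of $\hat B$. On each half-line, $\hat B$ is then a combination of monomials in $|\xi|$ of exponent larger than $-r$, plus $O(|\xi|^{-r})$. Hence $\chi\rho N\hat B(N\xi)=\sum e_\nu(N)\rho_\nu(\xi)+O(N^{1-r})$, with bounded classical functions $\rho_\nu$. Their Fourier coefficients lie in $\cS$, which completes the proof.
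\end{proof}

In particular, partial sums of $w\in\cX$ lie in $\cX$, and $\sum_iw(i)$ lies in $\cS$ as a function of $N$. The next lemma shows that a bound on $w$ is inherited by the individual terms.

\begin{lem}[Normal form]\label{lem:normal}
Let $w\in\cX$ satisfy $w(i)=\tO(N^{-\gamma}d_i^{-\mu})$ with $\mu\ge0$, and let $r>\gamma+\mu$. The terms \eqref{eq:gen} can be chosen as follows, where $\lambda$ is the exponent of $e$.
\begin{itemize}
\item In terms with $B$, we have $\lambda\le-\gamma-\mu$, and the exponents of $B$ at both ends are non-negative.
\item In terms with $A$, we have $\lambda\le-\gamma$, and the exponents of $A$ are negative and at most $-\gamma-\mu-\lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Move the monomials of non-negative exponent from the $A$'s to the $B$'s, and those of negative exponent from the $B$'s to the $A$'s. Collecting terms, we get
\[
 w(i)=\sum_ee(N)\big[B_e(i/N)+A_e(i)+A'_e(N-i)\big]+O(N^{-r})
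\]
with distinct monomials $e$. In the outer expansion, the coefficient of $e(N)$ has three parts: $B_e(s)$, a combination of monomials in $s$ of negative exponent, and a similar combination in $1-s$. If $\lambda>-\gamma-\mu$, the coefficient vanishes by hypothesis. Its behaviour at the two ends then shows that each part vanishes. The products $e(N)e'(Ns)$ for distinct pairs of monomials are linearly independent, so this proves the claims on $B_e$ and on the exponents of $A_e$ and $A_e'$. For fixed $i$ we now have $\sum_ee(N)A_e(i)=\tO(N^{-\gamma})$. Hence $A_e=0$ when $\lambda>-\gamma$, and likewise for $A'_e$.
\end{proof}

Let $\cK$ be the algebra of functions $\rho$ of intervals $I\subset\N$ which, for each $r$, equal a finite sum of products $\kappa(|I|)A_1(I)\cdots A_m(I)$, with $\kappa,A_l\in\cS$ and $m\geq0$, up to $O((\max I)^{-r})$.

\begin{lem}[Sums over intervals]\label{lem:sums}\leavevmode
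\begin{enumerate}
\item[(i)] If $\kappa\in\cS$ and $w_1,\dots,w_m\in\cX$, then $\sum_{i\in I\subset[1,n]}\kappa(|I|)w_1(I)\cdots w_m(I)$ lies in $\cX$.
\item[(ii)] If $\rho\in\cK$ and $\sum_{I\ni i}\rho(I)$ converges absolutely for each $i$, then this sum lies in $\cS$.
\item[(iii)] If $h\in\cS$ is positive and $h=1+O(i^{-\delta})$, then $V^{(q)}(h(I))$ lies in $\cK$ for all $q\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $I=[j,k]$, express each $w_l(I)$ as a difference of partial sums, and multiply out. We obtain sums of the form
\[
 \sum_{j\le i\le k}\kappa(k-j+1)u(j)v(k)=\sum_{j\le i}u(j)\sum_{k\ge j}\kappa(k-j+1)v(k)-\sum_{k<i}v(k)\sum_{j\le k}\kappa(k-j+1)u(j),
\]
with $u,v\in\cX$ and indices in $[1,n]$. These lie in $\cX$ by Lemma~\ref{lem:alg}.

(ii) For $r>2$ the remainder contributes $O(i^{2-r})$. The contribution of the finite sum is a pointwise limit of an element of $\cX$, by (i).

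(iii) Expand in a Taylor series about $|I|$. By \eqref{eq:A1}, the remainder of order $M$ is $O((\max I)^{-M\delta})$.
\end{proof}

\subsection{Analysis in the boundary layer}
Let $\bar H:=H[\bar g,\bar g]$.

\begin{lem}[Regularity at infinity]\label{lem:reg}
We have $\bar g\in\cS$. If $A\in\cS$ is bounded, then $\bar H^{-1}A\in\cS$.
\end{lem}
\begin{proof}
We first prove the following claim. \emph{Let $g$ and $h$ be positive and equal to $1+O(i^{-\delta})$, with $h\in\cS$, and let $H=H[g,h]$. Let $\beta\ge0$, $\beta\ne1$. If $g-h$ and $v$ are $O(i^{-\beta})$ and $Hv\in\cS$, then $v\in\cS+O(i^{-\beta-\delta})$.}

Let $y_k=\sum_{1\le l\le k}h(l)$. Summing from $0$ or from infinity, choose $u_k=O((k+1)^{1-\beta})$, $k\geq0$, with increments $g-h$. For $l\le i/2$,
\[
 H_{il}=\sum_{0\le j<l}\ \sum_{k\ge i}\int_0^1V''(y_k+tu_k-y_j-tu_j)\,dt.
\]
Both $y_k$ and the argument of $V''$ are at least $ck$. We expand about $y_k$ to an order $M>\beta$, and treat $tu_k$ as an error. This gives
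\[
 H_{il}=\sum_{p<M}X_p(i)Y_p(l)+O\big(i^{-a}[(l/i)^M+i^{-\beta}]\big),\qquad X_p(i):=\sum_{k\ge i}V^{(p+2)}(y_k),
\]
with $Y_p(l)=O(l^{p+1})$ and $X_p(i)=O(i^{-a-1-p})$. Since $y\in\cS$ and $y_k=k+O(k^{1-\delta})$, Taylor expansion about $k$ shows that $X_p\in\cS$. Moreover $\sum_{l\le i/2}Y_p(l)v(l)$ is a constant plus $O(i^{p+2-\beta}\log i)$. Hence $\sum_{l\le i/2}H_{il}v(l)\in\cS+O(i^{-\beta-\alpha}\log i)$. As $Hv\in\cS$, there is $S\in\cS$ with
\[
 \sum_{l>i/2}H_{il}v(l)=S(i)+O(i^{-\beta-\delta}),
\]
and necessarily $S=O(i^{-\beta})$.

Now fix a large $m$, and put $\tilde v(l)=v(l)\mathbf 1_{l>m/4}-S(m)/Z$. Then $\tilde v=O(m^{-\beta})$, and for all $i$,
\[
 |(H\tilde v)(i)|\le Cm^{-\beta}\big[m^{-\delta}+\min(1,|i-m|/m)\big].
\]
For $|i-m|>m/2$ this is clear. For the other $i$ it follows from the formula for $S$, from \eqref{eq:rows}, and from $S(i)-S(m)=O(m^{-\beta-1}|i-m|)$; the indices $m/4<l\le i/2$ contribute $O(m^{-\beta-\alpha})$. Lemma~\ref{lem:stab} now gives $\tilde v(m)=O(m^{-\beta-\delta})$, which proves the claim.

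Suppose that $\bar g=h+v$ with $h\in\cS$ and $v=O(i^{-\beta})$, where $\beta\in\delta\N$. For $\beta=\delta$ this holds with $h=1$, by Theorem~\ref{thm:rates}. After changing finitely many terms we may assume that $h$ is positive. By Lemma~\ref{lem:sums}, $H[\bar g,h]v=\cP_\infty[h]-P_*\in\cS$. The claim improves $\beta$ to $\beta+\delta$, so $\bar g\in\cS$.

By Lemma~\ref{lem:sums} again, $\bar H$ maps bounded elements of $\cS$ into $\cS$. The same induction, with $g=h=\bar g$ and starting from $\beta=0$, gives $\bar H^{-1}A\in\cS$.
\end{proof}

\subsection{Matching the bulk and the boundary layers}
Call an array $h$ \emph{admissible} if it is symmetric and $h(i)=\bar g(d_i)+O(N^{-\delta})$. By Theorem~\ref{thm:rates}, $g^n$ is admissible. Admissible pairs $g,h$ satisfy \eqref{eq:rows}. They also satisfy
\begin{equation}\label{eq:Hbar}
 \sum_{l\geq1}\big|H[g,h]_{il}-\bar H_{il}\big|=O(N^{-\delta})\qquad\text{for }i\le N/3,
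\end{equation}
where $H[g,h]_{il}:=0$ for $l>n$. Indeed, the integrands in \eqref{eq:H} differ by $O(|I|^{-a-2}N^{-\delta})$ if $I\subset[1,N/2]$, and all other intervals containing $i$ are longer than $N/6$.

\begin{lem}[The nonlinear terms]\label{lem:nonlin}
If $h\in\cX$ is admissible, then $\cP_n[h]\in\cX$ and $\cE_n(h)\in\cS$.
\end{lem}
\begin{proof}
Let $\Phi(k,y)$ be $f(k+y)$ or $V(k+y)/k$. It suffices to show that $\sum_{I\ni i}\Phi(|I|,(h-1)(I))$ lies in $\cX$; in the second case we then sum over $i$. Fix $q$, and let $M\ge2q$ be chosen below. The Taylor polynomial of $\Phi$ at $y=0$ of degree $M-1$ is covered by Lemma~\ref{lem:sums}(i). The remainder $\Theta$ satisfies
\[
 |\partial_y^p\Theta(k,y)|\le Ck^{-a-1-p}|y/k|^{M-p}\qquad\text{for }p\le M,\ k+y\ge ck.
\]
Put $w=h-\bar g\in\cX$ and $\rho_p(I)=\partial_y^p\Theta(|I|,\bar\eps(I))/p!$ for $p<q$. Then $\rho_p\in\cK$ by Lemmas~\ref{lem:reg} and \ref{lem:sums}(iii), and
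\begin{equation}\label{eq:rho}
 |\rho_p(I)|\le C|I|^{-a-1-p}(\max I)^{-(M-q)\delta}.
\end{equation}
If $I\subset[1,N/2)$, then $w=O(N^{-\delta})$ on $I$, so
\[
 \Theta(|I|,(h-1)(I))=\sum_{p<q}\rho_p(I)w(I)^p+O(|I|^{-a-1}N^{-q\delta}).
\]
For all other $I$, the sum on the right is no larger than the error, by \eqref{eq:rho}. If $I$ lies in neither $[1,N/2)$ nor $(N/2,n]$, then the left side is no larger than the error, by \eqref{eq:A1}. So $\Theta$ contributes $T+T^\dagger+O(N^{-q\delta})$, where
\[
 T(i):=\sum_{p<q}\ \sum_{i\in I\subset[1,n]}\rho_p(I)w(I)^p.
\]
By \eqref{eq:inner}, $w(I)^p$ is a finite sum of products $e(N)A_1(I)\cdots A_p(I)$ plus $O(N^{-q}(\max I)^D)$. This decomposition does not depend on $M$. If $M$ is large, \eqref{eq:rho} allows us to drop the remainder and to extend the sums to all $I\subset\N$, at a cost $O(N^{-q})$. Lemma~\ref{lem:sums}(ii) then gives $T\in\cX+O(N^{-q})$. Since $q$ is arbitrary, the lemma follows.
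\end{proof}

\begin{thm}[Expansions to all orders]\label{thm:all}
Under \textbf{\upshape(Exp)}, we have $(g^n)\in\cX$ and $\bar g\in\cS$. As functions of $n$, the ground state energy $\cE_n(g^n)$, the minimum $m_n$, the pressure $P_n$ and each gap $g^n(i)$ lie in $\cS$.
\end{thm}
\begin{proof}
Let $\Pi=\Pi(N)\in\cS$, and let $h\in\cX$ be admissible with $R:=\cP_n[h]-\Pi=O(N^{-\gamma})$, where $\gamma\ge\alpha$. In two steps we improve $\gamma$ to $\gamma+\delta/3$.

\emph{Step 1: correction in the bulk}. By Lemma~\ref{lem:nonlin}, $R\in\cX$. Lemma~\ref{lem:normal}, with $\mu=0$ and $r=\gamma+1$, gives
\[
 R(l)-R(i)=\tO\big(N^{-\gamma}\min(1,|l-i|/d_i)\big).
\]
The array $h_1=h+R/Z\in\cX$ is admissible. By \eqref{eq:H}, \eqref{eq:rows} and Lemma~\ref{lem:stab},
\[
 R_1:=\cP_n[h_1]-\Pi=R-H[h_1,h]R/Z=\tO(N^{-\gamma}d_i^{-\delta}).
\]

\emph{Step 2: correction at the walls}. We have $R_1\in\cX$, and we apply Lemma~\ref{lem:normal} with $\mu=\delta$. The terms with $\lambda\le-\gamma-\delta/2$ go into the error. Averaging with the reflection, we obtain
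\[
 R_1=\sum_ee(N)(A_e+A_e^\dagger)+\tO(N^{-\gamma-\delta/2}),\qquad e(N)=\tO(N^{-\gamma}),\quad A_e=O(i^{-\delta/2}).
\]
By Lemmas~\ref{lem:stab} and \ref{lem:reg}, $v_e:=\bar H^{-1}A_e$ is $O(i^{-\delta/2})$ and lies in $\cS$. So $h_2=h_1+\sum_ee(N)(v_e+v_e^\dagger)$ lies in $\cX$ and is admissible. We have $H[h_2,h_1]v_e-A_e=O(N^{-\delta/2})$ on $[1,n]$. For $i\le N/3$ this follows from \eqref{eq:Hbar}, and for larger $i$ both terms have this size. As $H[h_2,h_1]$ commutes with $\dagger$, we conclude that $\cP_n[h_2]-\Pi=O(N^{-\gamma-\delta/3})$.

\emph{Step 3: the pressure}. Suppose that $\Pi\in\cS$ and $P_n-\Pi=O(N^{-\gamma})$, with $\gamma\ge\alpha$. By Theorem~\ref{thm:rates} this holds for $\Pi=P_*$ and $\gamma=\alpha$. The array $h_0=\bar g+\bar g^\dagger-1\in\cX$ is admissible and equals $g^n+O(N^{-\alpha})$, so $\cP_n[h_0]-\Pi=O(N^{-\alpha})$. Repeating Steps 1 and 2, we find an admissible $h\in\cX$ with $\cP_n[h]-\Pi=O(N^{-\gamma-\delta})$. With $H=H[g^n,h]$, Lemma~\ref{lem:stab} gives
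\[
 g^n-h=(\Pi-P_n)H^{-1}1+O(N^{-\gamma-\delta})=O(N^{-\gamma}).
\]
By \eqref{eq:rows}, $H^{-1}1=1/Z+O(d_i^{-\delta})$. Averaging over $i$, we get
\[
 P_n=\Pi-Z\big(1-\av h_{[1,n]}\big)+O(N^{-\gamma-\delta})\in\cS+O(N^{-\gamma-\delta}).
\]
By induction $\gamma$ can be taken arbitrarily large. Hence $P_n\in\cS$ and $g^n\in\cX$. Finally, $\cE_n(g^n)\in\cS$ by Lemma~\ref{lem:nonlin}, and $\cE_n(1)=\sum_{k<N}(N-k)V(k)\in\cS$. Expansions in $N$ can be re-expanded in $n$.
\end{proof}

\section{The ground state energy for $V(x)=x^{-a}$}\label{sec:Riesz}

Let $V(x)=x^{-a}$ with $1<a<2$. Put $G=\Z+a\Z$, $\alpha=a-1$ and $K=\lfloor1/\alpha\rfloor$. Then $P_*=a\zeta(a)$ and $Z=a(a+1)\zeta(a)$. Since $\sigma(i)=i^{-\alpha}/\alpha+O(i^{-a})$,
\begin{equation}\label{eq:theta}
 \sigma_n(i)=N^{-\alpha}\vartheta(i/N)+O(d_i^{-a}),\qquad\vartheta(s):=\frac{s^{-\alpha}+(1-s)^{-\alpha}-1}\alpha.
\end{equation}

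\subsection{Higher order corrections in the bulk}
Let $\psi_k(z_1,\dots,z_k)$ be the coefficient of $t^k$ in $(1+\sum_{j\ge1}z_jt^j)^{-a-1}$. Thus $\psi_0=1$, and $\psi_k$ is $-(a+1)z_k$ plus a polynomial in $z_1,\dots,z_{k-1}$. We define $u=(u_1,\dots,u_K)$ on $(0,1)$ recursively by
\begin{equation}\label{eq:rec}
 \zeta(a)\psi_k(u(s))=\frac{\vartheta(s)}a\psi_{k-1}(u(s))-\int_0^s\!\!\int_s^1\frac{\psi_{k-1}(\av u_{[x,y]})-\psi_{k-1}(u(s))}{(y-x)^{a+1}}\,dy\,dx,
\end{equation}
where $\av u_{[x,y]}$ is the integral mean. In particular $u_1=-\vartheta/Z$. Put $w_k(t)=N^{-k\alpha}u_k(t/N)$ for $0<t<N$, and $w=(w_1,\dots,w_K)$. For a function $\Psi$ of $K$ variables, define
\[
 \cD[\Psi](i):=\sum_{i\in I\subset[1,n]}\frac{\Psi(\av w_I)}{|I|^{a+1}}-\zeta(a)\Psi(w(i))
 =\sum_{i\in I\subset[1,n]}\frac{\Psi(\av w_I)-\Psi(w(i))}{|I|^{a+1}}-\frac{\sigma_n(i)}a\Psi(w(i)).
\]

\begin{lem}[Consistency]\label{lem:cons}
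For $1\le k\le K$, the function $u_k$ is well defined, lies in $\cB$, is symmetric about $1/2$, and is $O(s^{-k\alpha})$ as $s\downarrow0$. Moreover
\begin{equation}\label{eq:cons}
 \zeta(a)\psi_k(w(i))+\cD[\psi_{k-1}](i)=O(d_i^{-a}).
\end{equation}
\end{lem}
\begin{proof}
For $k=1$ this follows from \eqref{eq:theta}. Let $k\ge2$, assume the lemma for smaller indices, and put $\beta=(k-1)\alpha\in[\alpha,1)$. For $j<k$ and $t\le N/2$ we have $w_j(t)=O(t^{-j\alpha})$ and $w_j'(t)=O(t^{-j\alpha-1})$. The polynomial $\psi_{k-1}$ is a combination of products $z_{j_1}\cdots z_{j_m}$ with $j_1+\dots+j_m=k-1$. By symmetry let $i\le N/2$, and for $0<x<i<y<N$ set
\[
 D(x,y)=\psi_{k-1}(\av w_{[x,y]})-\psi_{k-1}(w(i)).
\]
By the bounds on $w_j$ and the continuous version of \eqref{eq:A1},
\begin{equation}\label{eq:Dxy}
 |D(x,y)|\le Ci^{-\beta}\min(1,(y-x)/i).
\end{equation}
This holds for real $i>0$. So the integral in \eqref{eq:rec} converges, is continuous in $s$, and is $O(s^{-k\alpha})$ at $0$. This gives the bound on $u_k$.

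Now let $i$ be an integer, and define $D_I$ like $D(x,y)$ with $\av w_I$. By \eqref{eq:theta} and \eqref{eq:rec}, the estimate \eqref{eq:cons} reduces to
\begin{equation}\label{eq:Riem}
 \sum_{I\ni i}\frac{D_I}{|I|^{a+1}}-\int_0^i\!\!\int_i^N\frac{D(x,y)}{(y-x)^{a+1}}\,dy\,dx=O(i^{-a}).
\end{equation}
Associate with $I=[p,q]$ the unit square $(p-1,p)\times(q,q+1)$. These squares tile the domain of integration. On each of them $|y-x-|I||\le1$, and
\[
 |I|\big(\av{w_j}_I-\av{w_j}_{[x,y]}\big)=w_j(I)-\int_x^yw_j+(y-x-|I|)\av{w_j}_{[x,y]}.
\]
The right side is $O(1)$, because the variation of $w_j$ on $[1,n]$ and the integrals of $|w_j|$ over unit intervals are uniformly bounded. If $|I|\le i/4$, it is $O(|I|i^{-j\alpha-1})$, as we see by replacing $w_j$ with $w_j-w_j(i)$. So $D_I-D(x,y)$ is always $O(1/|I|)$, and is $O(i^{-\beta-1})$ if $|I|\le i/4$. Replacing $D_I$ by $D(x,y)$ on each square therefore costs $O(i^{-\beta-1}+i^{-a})$.

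By \eqref{eq:Dxy}, replacing $|I|^{-a-1}$ by $(y-x)^{-a-1}$ then costs $O(|I|^{-a-1}i^{-\beta-1})$ for each square; for $I=\{i\}$ this uses $a<2$. These errors sum to $O(i^{-\beta-1})$. Since $\beta+1\ge a$, \eqref{eq:Riem} follows.

Finally, $N^{k\alpha}\cD[\psi_{k-1}]\in\cX$ by Lemma~\ref{lem:sums}(i). By \eqref{eq:cons} and $k\alpha<a$, its value at $i=sN$ tends to $-\zeta(a)\psi_k(u(s))$. Hence $\psi_k(u)\in\cB$, and so $u_k\in\cB$.
\end{proof}

\subsection{Main result: the divergent terms}
Define $b_k$ for $0\le k<1/\alpha$ as the coefficient of $t^k$ in
\[
 \zeta(a)\Big(1+\sum_{1\le j<1/\alpha}t^j\int_0^1u_j(s)\,ds\Big)^{a+1}.
\]
Put $c_*=\lim_{s\downarrow0}su_K(s)$ and $b_*=2(a+1)\zeta(a)c_*$. The limit exists by Lemma~\ref{lem:cons}, and it vanishes unless $K\alpha=1$.

\begin{thm}[Explicit renormalisation]\label{thm:Riesz}
Let $V(x)=x^{-a}$ with $1<a<2$. There are constants $b'$ and $\varepsilon>0$ such that
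\begin{equation}\label{eq:En}
 \cE_n(g^n)=\sum_{0\le k<1/\alpha}b_kn^{1-k\alpha}+b_*\log n+b'+O(n^{-\varepsilon}).
\end{equation}
Moreover \eqref{eq:mn} and \eqref{eq:b2} hold. Consequently
\[
 E_n^1-\sum_{2\le k<1/\alpha}b_kn^{1-k\alpha}-b_*\log n
\]
$\Gamma$--converges to $F(\eps-\bar\eps)+F(\eps'-\bar\eps)+b$, in the sense of Theorem~\ref{thm:Gamma}(i).
\end{thm}
\begin{proof}[Proof of \eqref{eq:En} and \eqref{eq:mn}]
Choose $\alpha'<\alpha$ with $\theta:=(K+1)\alpha'>1$. Then $K\alpha'<1$ and $\theta<a$. Let $h=1+\sum_{k\le K}w_k$ where $d_i>R$, and $h=1$ elsewhere. Here $R$ is fixed so large that $|h-1|\le1/2$. We claim that
\begin{equation}\label{eq:res}
 \cP_n[h](i)=P_*+O(d_i^{-\theta}).
\end{equation}
We may assume that $d_i$ is large. Put $t=d_i^{-\alpha'}$. By Lemma~\ref{lem:cons} and \eqref{eq:A1}, for $I\ni i$,
\[
 |\av{w_k}_I|\le Ct^k,\qquad|\av{w_k}_I-w_k(i)|\le Ct^k\min(1,|I|/d_i).
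\]
The means $\av h_I$ and $1+\sum_k\av{w_k}_I$ differ only if $|I|\ge d_i/2$, and then by $O(1/|I|)$. So, with $\Psi(z)=(1+z_1+\dots+z_K)^{-a-1}$,
\[
 \cP_n[h](i)/a=\zeta(a)\Psi(w(i))+\cD[\Psi](i)+O(d_i^{-a}).
\]
On the box $|z_k|\le Ct^k$ we have $\Psi=\sum_{k\le K}\psi_k+O(t^{K+1})$. There, $\Theta:=\Psi-\sum_{k<K}\psi_k$ satisfies $\Theta=O(t^K)$ and $\partial_{z_k}\Theta=O(t^{K-k})$. Hence $\cD[\Theta](i)=O(t^Kd_i^{-\alpha})$. Summing \eqref{eq:cons} over $k$ now proves \eqref{eq:res}.

Let $\ell_n=(P_n/P_*)^{1/(a+1)}$. By homogeneity $\cP_n[\ell_ng^n]\equiv P_*$, so Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:profile}
 \ell_ng^n(i)=1+\sum_{k=1}^KN^{-k\alpha}u_k(i/N)+O(d_i^{-\theta}).
\end{equation}
The error is summable, and $\sum_iw_k(i)=\int_1^nw_k+O(1)$. If $K\alpha=1$, then $u_K(s)-c_*/s$ is integrable at $0$, because $u_K\in\cB$. Averaging \eqref{eq:profile} over $i$ thus gives
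\begin{equation}\label{eq:ell}
 \ell_n=1+\sum_{1\le k<1/\alpha}n^{-k\alpha}\int_0^1u_k+\frac{2c_*\log n}n+O(1/n).
\end{equation}
By Euler's identity $a\cE_n(g^n)=nP_n$, that is, $\cE_n(g^n)=\zeta(a)n\ell_n^{a+1}$. This proves \eqref{eq:En} with a bounded remainder. By Theorem~\ref{thm:all} the remainder lies in $\cS$, so it equals $b'+O(n^{-\varepsilon})$.

We have $b_0=\zeta(a)$ and $b_1=-\frac1a\int_0^1\vartheta=-1/(\alpha(1-\alpha))$. On the other hand,
\[
 \cE_n(1)=\sum_{k<N}(N-k)k^{-a}=\zeta(a)n-\frac{n^{1-\alpha}}{\alpha(1-\alpha)}+\text{const}+o(1).
\]
Subtracting gives \eqref{eq:mn}. The $\Gamma$--convergence then follows from Theorem~\ref{thm:Gamma}(i).
\end{proof}

\begin{proof}[Proof of \eqref{eq:b2}]
Let $\alpha\le1/2$. By \eqref{eq:profile} and \eqref{eq:ell},
\[
 \bar\eps^n(i)=-\frac{N^{-\alpha}}Z\Big(\vartheta(i/N)-\int_0^1\vartheta\Big)+O\big(d_i^{-2\alpha}+N^{-2\alpha}\log N\big).
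\]
The main term is the bulk correction found formally in \cite[\S3]{HHM}. The function $J(t)=E^1_n(t\bar\eps^n)$ satisfies $J(0)=0$, $J'(0)=(\sigma_n,\bar\eps^n)$ and $J'(1)=0$. By Jensen's inequality,
\[
 |J'''(t)|\le C\sum_I|I|^{-a}|\av{\bar\eps^n}_I|^3\le C\sum_i|\bar\eps^n(i)|^3\qquad(0\le t\le1).
\]
The trapezoidal rule for $J(1)=\int_0^1J'$, together with \eqref{eq:theta}, yields
\[
 m_n=-\frac{N^{-2\alpha}}{2Z}\sum_{i=1}^n\vartheta(i/N)\Big(\vartheta(i/N)-\int_0^1\vartheta\Big)+O\Big(\sum_id_i^{-3\alpha}+N^{1-3\alpha}\log N\Big).
\]
If $\alpha<1/2$, the error is $o(N^{1-2\alpha})$. Hence
\[
 b_2=-\frac1{2Z}\Big[\int_0^1\vartheta^2-\Big(\int_0^1\vartheta\Big)^2\Big]
 =-\frac1{Z\alpha^2}\Big[\frac1{1-2\alpha}+\frac{\Gamma(1-\alpha)^2}{\Gamma(2-2\alpha)}-\frac2{(1-\alpha)^2}\Big],
\]
which is negative because $\vartheta$ is not constant. If $\alpha=1/2$, then $\vartheta(s)^2-4/s-4/(1-s)$ is integrable. So $m_n=-(4/Z)\log n+O(1)$, with $Z=\frac{15}4\zeta(3/2)$.
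\end{proof}

\end{document}
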